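\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dW}{\mathsf{W}}
\newcommand{\Oh}{\mathcal{O}}

\title{\Large Without the Sand: An Optimal Strongly Universal Constructor\\ for General Shapes with Uniform External Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
We study shape construction in the full tilt model, where one global signal slides every particle on a board as far as it can go, and compatible particles bond on contact. A configuration is \emph{strongly universal} for a class of shapes if each of them can be produced by some tilt sequence with nothing else left on the board. Strongly universal configurations have been known only for restricted classes. The known constructor for general shapes is \emph{weakly} universal: it leaves helper tiles around the shape and inside its holes.

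We give a strongly universal configuration for \emph{all} connected shapes in an $h\times w$ box. It consists of $1\times1$ tiles with a constant number of labels on a hole-free board of size $\Oh(hw)$, and it builds any shape in $\Oh(hw)$ tilts. Both bounds are optimal. The construction extends to patterned shapes.

We then show that the constant number of labels cannot be lowered to the single sticky label of the weakly universal constructor. There is a $21\times21$ shape that cannot be built from mutually sticky tiles on any hole-free board, whatever helper tiles are used. On arbitrary boards, strong universality with mutually sticky tiles requires size $2^{\Omega(hw)}$.
\end{abstract}

\section{Introduction}

The tilt model of Becker et al.~\cite{swarms} describes particles that are too small or too numerous to be steered one by one. The particles lie on a grid with obstacles, and the only control is to choose a cardinal direction in which they all slide until they are stopped. If particles can bond, the obstacles and the sequence of directions together act as a factory for polyominoes. Manzoor et al.~\cite{manzoor} and Becker et al.~\cite{tap} designed such factories for a fixed target built one tile at a time, and Schmidt et al.~\cite{parallel} extended them to join subassemblies. Keller et al.~\cite{keller} studied the variant in which particles move by single steps.

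Balanza-Martinez et al.~\cite{fulltilt} asked for one configuration that builds a whole class of shapes, with the target encoded in the tilt sequence alone. They gave two answers. The first handles every connected shape in an $h\times w$ box, but it fills the rest of the box with non-sticking tiles called \emph{sand}, and so is only weakly universal. The second is strongly universal, but only for \emph{drop shapes}, which can be grown by shooting single tiles at a seed. They left strong universality for larger classes as an open direction. It was later obtained for the \emph{drop shape hierarchy}~\cite{hierarchy}, in which previously built pieces are dropped onto one another. To our knowledge this restricted class is still the largest one with a strongly universal constructor; see~\cite{simple} for a recent account. The complexity results of~\cite{fulltilt} have been strengthened in~\cite{hierarchy,simple}, and we do not treat them here.

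\subsection{Motivations}

Sand that is sealed inside a hole can never be removed. A weakly universal constructor therefore delivers a different object from the one that was ordered: a ring comes out as a filled disc. Strong universality is the notion under which every shape is really manufactured.

The obstacle is that a partly built shape may consist of many nested pieces that have not yet been joined. Something must keep these pieces at the right distances during every tilt, and whatever does so must be gone before the holes close. Earlier strongly universal constructors avoid the issue by joining only two pieces at a time, which is what limits their classes of shapes.

\begin{table}[t]\small\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
\textbf{Shape Class}&\textbf{Universal}&\textbf{Tilts}&\textbf{Size}&\textbf{Labels}&\textbf{Geometry}&\textbf{Theorem}\\\hline
All&Weakly&$\Oh(hw)$&$\Oh(hw)$&1&Simple&3.3 in \cite{fulltilt}\\\hline
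Drop ($h\ge w$)&Strongly&$\Oh(h^2w)$&$\Oh(h^2w)$&2&Connected&4.1 in \cite{fulltilt}\\\hline
\textbf{All}&Strongly&$\Theta(hw)$&$\Theta(hw)$&24&Simple&\ref{thm:main}, \ref{thm:opt}\\\hline
\textbf{All, $k$ colors}&Strongly&$\Oh(hwk)$&$\Oh(hwk)$&$24k$&Simple&\ref{cor:pat}\\\hline
\textbf{All}&Strongly&\multicolumn{2}{c|}{impossible}&1&Simple&\ref{cor:one}\\\hline
\textbf{All}&Strongly&---&at least $2^{\Omega(hw)}$&1&Any&\ref{cor:one}\\\hline
\end{tabular}
\caption{Universal constructors for shapes in an $h\times w$ box, with the results of this paper in bold. \textbf{Labels} counts the labels that occur in the finished shapes. Our constructors use six more on helper tiles. The last two rows assume $h,w\ge21$ and allow any number of helper labels.}
\label{tab:results}
\end{table}

\subsection{Our Contributions in Detail}

Our main result (Theorem~\ref{thm:main}) is a strongly universal configuration for all connected shapes, with no restriction on holes. It matches the size, the number of tilts and the simple geometry of the weakly universal constructor, and both bounds are optimal. Even for drop shapes it improves the bounds of~\cite{fulltilt} by a factor of $\max\{h,w\}$. Table~\ref{tab:results} compares the results.

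We take three ideas from~\cite{fulltilt}: printing row by row, storing fuel in a serpentine with sand between the sticky tiles, and discarding unwanted tiles. The new idea is to fill each gap in the newest row of the shape with \emph{the next tile of the shape in that column}. This tile rides along the growing edge as a spacer until its own row arrives, so it never has to be taken out.

The price is a larger, though constant, set of labels. One would most like to have the same theorem with a single sticky label. Our second result (Theorem~\ref{thm:lock} and Corollary~\ref{cor:one}) shows that this is false. Shapes that cannot be built were previously known for particular methods of assembly~\cite{tap,parallel,keller}. Like those works, we examine the end of a hypothetical construction, but we place no restriction on subassemblies or helpers. We do not determine the least number of labels needed on the shapes: it lies between $2$ and $24$.

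\section{Preliminaries}

We use the model of~\cite{fulltilt}. Write $[a,b]$ for $\{a,a+1,\dots,b\}$. The cell $(x,y)$ is in column $x$ and row $y$, and north is the direction of increasing $y$. Adjacent cells share an edge.

\para{Board} A \emph{board} is a rectangle of cells, each \emph{open} or \emph{blocked}. Its \emph{size} is its number of cells. It is \emph{simple} if the set $O$ of open cells has no holes, that is, if both $O$ and $\mathbb Z^2\setminus O$ are connected.

\para{Tiles and Polyominoes} A \emph{tile} occupies an open cell and has a \emph{label}. A symmetric relation specifies which pairs of labels \emph{attract}. Adjacent tiles with attracting labels are \emph{bonded}, and a \emph{polyomino} is a maximal set of tiles connected by bonds. \emph{Sand} is a tile whose label attracts nothing. A \emph{configuration} is a board together with its tiles. It \emph{consists of single tiles} if it has no bonds.

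\para{Step and Tilt} Let $d\in\{\dN,\dE,\dS,\dW\}$. A polyomino is \emph{held} in direction $d$ if one of its tiles is followed in that direction by a blocked cell or, recursively, by a tile of another held polyomino. A \emph{step} moves all other polyominoes one cell in direction $d$. New bonds form after every step, so tiles can bond while sliding past each other. A \emph{tilt} repeats the step until nothing moves. Cells outside the board do not block, and a polyomino that is never stopped leaves the board and is removed. A polyomino that becomes held stays held for the rest of the tilt.

\para{Universal Shape Builder} A \emph{shape} is a finite, nonempty, connected set of cells. A configuration \emph{strongly represents} a shape $Z$ if it has exactly one polyomino and this polyomino occupies a translate of $Z$. A configuration is \emph{strongly universal} for a set of shapes if, for each of them, some tilt sequence turns it into a configuration that strongly represents that shape. For patterned shapes, each label of the polyomino stands for one color. We write $U_{h,w}$ for the set of all shapes contained in $[1,w]\times[1,h]$.

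\section{General Shapes}

The constructor works in two phases. In the \emph{printing} phase it uses $\dE,\dW,\dS$ to lay down a stack of layers that depends on the target. In the \emph{pressing} phase a fixed sequence of $\dN$ and $\dE$ tilts pulls the helper layers out of the stack from the bottom up, and the remaining tiles close ranks to form the target. We describe the parts first and prove their properties in Section~\ref{sec:formal}.

\subsection{Universal Shape Builder: Construction}

Fix $h,w\ge1$ and put
\[F=w+1,\qquad G=w+2,\qquad H=5h+3.\]
Let $Z\in U_{h,w}$ be the target, translated so that it meets row $h$. Write $Z_{\le i}$ for its part in rows at most $i$. The labels and the board will not depend on $Z$.

\paragraph{Labels} There are $24$ \emph{shape labels} $(m,l,r,\nu)$, with $m\in\mathbb Z_3$ and $l,r,\nu\in\{0,1\}$. Two of them, $(m,l,r,\nu)$ and $(m',l',r',\nu')$, attract exactly when
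\[ (m'=m\text{ and }\nu=\nu'),\quad\text{or}\quad (m'=m+1\text{ and }r=l'=1),\quad\text{or}\quad (m'=m-1\text{ and }l=r'=1).\]
The tile destined for $(x,y)\in Z$ has $m=x\bmod 3$. Its bits $l$ and $r$ record whether $(x-1,y)$ and $(x+1,y)$ are in $Z$. Its bit $\nu$ is the parity of the number of maximal vertical runs of $Z$ in column $x$ that lie entirely below it. We name such a tile by its cell in $Z$.

There are six helper labels: sand, $f$, $s$, $g$, $\alpha$ and $\beta$. Each of $f,s,g$ attracts itself, $\alpha$ attracts $\beta$, and helper labels have no other attractions. A \emph{pin} is a vertical domino with a $\beta$ on top of an $\alpha$.

\paragraph{The Stack} For $i\in[1,h]$ and $x\in[1,w]$, let $t_i(x)$ be the lowest tile of $Z$ in column $x$ whose row is at least $i$, or sand if there is none. Put
\[X_1=[1,w],\qquad X_{i+1}=\{x:(x,i)\in Z\}\quad(1\le i\le h).\]
For $2\le i\le h$ and $x\notin X_i$ we have $t_i(x)=t_{i-1}(x)$. So $X_i$ is the set of columns that need a new tile at row $i$. There are three kinds of layers, each spanning columns $[-1,F]$.
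\begin{itemize}
\item The \emph{tray} $T_i$ is one row high. It has $t_i(x)$ in each column $x\in X_i$, an $f$ tile in column $F$, and sand, called \emph{filler}, in every other column.
\item A \emph{shelf} is one row high. It has sand in column $-1$ and a bar of $s$ tiles in columns $[0,F]$.
\item The \emph{pin layer} $P_i$ is two rows high. It has a pin in each column of $X_i\cup\{-1,F\}$. Every other column has one sand tile, in the lower row.
\end{itemize}
From the bottom up, the \emph{stack} is
\[T_1,\ \text{shelf},\ P_1,\ \text{shelf},\quad\dots,\quad T_h,\ \text{shelf},\ P_h,\ \text{shelf},\quad P_{h+1},\ \text{shelf}.\]
It occupies rows $[1,H]$, with $T_i$ in row $5i-4$.

\begin{figure}[t]\centering
\begin{tikzpicture}[scale=.27,font=\scriptsize]
\fill[gray!40] (-12,-5) rectangle (17,29);
\foreach \xa/\ya/\xb/\yb in {-1/1/9/8, 8/-4/9/1, 1/8/8/9, 9/1/10/18, 10/1/17/8, 10/17/17/18, -1/8/0/29, 8/10/9/29, -12/10/-1/11, -5/11/-4/12, -11/12/-4/13, -11/13/-10/14, -11/14/-2/15, -3/15/-2/16, -11/16/-2/17, -12/18/1/19, 0/17/1/18, -3/19/-2/20, -12/20/-2/21, -5/21/-4/22, -11/22/-4/23, -11/23/-10/24, -11/24/-2/25, -3/25/-2/26, -11/26/-2/27}
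 \fill[white] (\xa,\ya) rectangle (\xb,\yb);
\fill[black] (9,1) rectangle (10,9);
\fill[orange!80] (9,9) rectangle (10,17);
\fill[yellow!80] (8,10) rectangle (9,17);
\draw (-12,-5) rectangle (17,29);
\node at (4,4.5) {chamber}; \node at (14,3) {exit}; \node at (11.7,6.5) {gate};
\node at (4.5,9.7) {recess}; \node at (6.6,-2) {pit}; \node at (13.5,18.8) {drain};
\node at (12.1,13) {timer}; \node at (5.8,13) {guard};
\node at (2,25) {chute}; \node at (10.8,25) {vent};
\node[left] at (-12.2,14) {lower dispenser}; \node[left] at (-12.2,24) {upper dispenser};
\end{tikzpicture}
\caption{Schematic of the board after the opening tilts $\langle\dW,\dE\rangle$, not to scale. Gray cells are blocked. Only two corridors of each dispenser are drawn, and the fuel is omitted.}
\label{fig:board}
\end{figure}

\paragraph{The Board} Let
\[J=4h+3,\qquad c=54(w+4),\qquad a=-c-4,\qquad Y=H+7+2J,\qquad Y'=Y+6+2J.\]
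The board is $[a-1,2G]\times[-4h-3,Y']$; see Figure~\ref{fig:board}. Its open cells are those of the two dispensers below and of the following regions.
\begin{center}
\begin{tabular}{|l|l||l|l|}\hline
chamber&$[-1,F]\times[1,H]$&track&$\{G\}\times[1,2H+3]$\\
pit&$\{F\}\times[-4h-2,0]$&exit&$[G+1,2G]\times[1,H]$\\
recess&$[1,w]\times\{H+1\}$&drain&$[G+1,2G]\times\{2H+3\}$\\
chute&$\{-1\}\times[H+1,Y']$&vent&$\{F\}\times[H+3,Y']$\\\hline
\end{tabular}
\end{center}

\paragraph{Gate and Timer} Initially there are $g$ tiles at $(G,H+1)$, at $(-1,y)$ for odd $y\in[1,H]$, and at $(0,y)$ for even $y\in[1,H]$. They will bond into a vertical bar, the \emph{gate}, which closes off the exit. Sand fills $\{G\}\times[H+2,2H+2]$ (the \emph{timer}) and $\{F\}\times[H+3,2H+2]$ (the \emph{guard}). The timer will let the gate rise one row at a time. The guard keeps the timer out of the vent during printing.

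\paragraph{Dispensers} A dispenser with base row $b$ has \emph{corridors} $[a,-3]\times\{b+2j\}$ for $0\le j<J$, each of length $c+2$. Under corridor $j$ is one open cell, its \emph{link}, in column $a$ if $j$ is even and in column $-3$ if $j$ is odd. The link of corridor $0$ leads to the \emph{landing} $[a,-5]\times\{b-2\}$, and the cell $(-5,b-3)$ is open.
\begin{itemize}
\item The \emph{lower} dispenser has $b=H+7$. It continues into the tunnel $[a-1,-2]\times\{H+3\}$, which opens into the chute.
\item The \emph{upper} dispenser has $b=Y+6$. It continues into the tunnel $[a-1,-3]\times\{Y+2\}$, the cell $(-3,Y+1)$, the tunnel $[a-1,0]\times\{Y\}$, and the cell $(0,Y-1)$.
\end{itemize}
Every corridor initially holds $c$ tiles. In the upper dispenser they are all $\beta$. In the lower dispenser, read along the serpentine from its outlet, they run cyclically through the $24$ shape labels, $f$, $s$ and $\alpha$, each followed by sand. This sequence has period $54$.

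\paragraph{Tilt Sequences} Printing begins with $\langle\dW,\dE\rangle$ and continues with the three \emph{commands} of Table~\ref{tab:cmd}. Pressing is the sequence
\[\langle\dN,\dE\rangle^{H+1}+\langle\dN,\dW,\dN\rangle.\]
We write $\dN_t$ and $\dE_t$ for the two tilts of its $t$-th pair.

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Command}&Skip&Add tile&Add pin\\\hline
\textbf{Tilts}&$\langle\dE,\dS\rangle+\langle\dW,\dS\rangle$&$\langle\dE,\dS\rangle^2+\langle\dW,\dS\rangle$&$\langle\dE,\dS\rangle^3+\langle\dW,\dS\rangle$\\\hline
\end{tabular}
\caption{The commands of the printing phase.}\label{tab:cmd}
\end{table}

\subsection{Universal Shape Builder: Formal Results}\label{sec:formal}

The first lemma covers every contact between shape tiles that will occur.

\begin{lemma}\label{lem:labels}
Let $p,q$ be tiles of $Z$ that are either consecutive among the tiles of one column, or equal to $t_i(x)$ and $t_i(x+1)$ for some $i$ and $x$. Their labels attract if and only if they are adjacent in $Z$.
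\end{lemma}
\begin{proof}
Consecutive tiles of a column have the same $m$. They have the same $\nu$ exactly when they lie in the same run.

Now let $p=t_i(x)$ and $q=t_i(x+1)$. They attract exactly when $p$ has $r=1$ and $q$ has $l=1$. This holds if they lie in the same row. If $p$ lies in a lower row $y\ge i$ than $q$, then $(x+1,y)\notin Z$ by the definition of $q$, so $p$ has $r=0$. The case where $q$ is lower is symmetric.
\end{proof}

\begin{lemma}\label{lem:disp}
Under any sequence of commands, no bond forms inside a dispenser, and the last tilt of each of the first $cJ$ commands places the next tile of each dispenser on its landing. The following command disposes of these two tiles as follows.
\begin{itemize}
\item Skip removes both from the board.
\item Add tile drops the lower tile down the chute in its second $\dS$ tilt and removes the upper tile.
\item Add pin drops the lower tile down the chute in its second $\dS$ tilt, and the upper tile in its last $\dS$ tilt.
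\end{itemize}
\end{lemma}
\begin{proof}
The corridors and links form a path of width one, so tiles keep their order and only consecutive tiles can touch. Consecutive tiles do not attract.

We show by induction on time that in each command every nonempty corridor drops exactly one tile into its link: odd corridors in the first $\dS$ tilt and even corridors in the last. Let the \emph{load} of a corridor count its tiles together with any tile in the link above it. By the induction hypothesis, gains and losses of load alternate for as long as tiles remain to be gained, and afterwards there are only losses. Hence no corridor is ever full, and a corridor with any tile above it has load at least $c-1$ and is nonempty.

After the first $\dE$ tilt, a nonempty odd corridor has a tile over its empty link. This tile falls and is stopped in the link by the tile at the east end of the corridor below. It plugs the link during any further pairs $\langle\dE,\dS\rangle$. The $\dW$ tilt frees the east ends of both corridors, since neither is full. So the last $\dS$ tilt empties the link and does not refill it. In the same way, a nonempty even corridor drops a tile after the $\dW$ tilt and at no other time, and its link is emptied by the first $\dS$ tilt of the next command. For corridor $0$ the tile falls straight onto the landing. This completes the induction and gives the first claim.

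One pair $\langle\dE,\dS\rangle$ takes each tile from its landing into the tunnel below. A second pair sends the lower tile down the chute and takes the upper tile to $(-3,Y)$. A third takes the upper tile to $(0,Y-1)$, from which $\langle\dW,\dS\rangle$ sends it down the chute. A tile that is in a tunnel when the $\dW$ tilt comes leaves through the west side of the board.
\end{proof}

\begin{lemma}\label{lem:print}
The tilts $\langle\dW,\dE\rangle$, followed by a suitable sequence of $cJ+1$ commands, produce the following configuration. The dispensers are empty, a bar of $f$ tiles fills the pit, the stack of $Z$ fills the chamber, the gate occupies $\{G\}\times[1,H+1]$, and the timer and guard are in their initial cells.
\end{lemma}
\begin{proof}
The $\dW$ tilt bonds the $H$ tiles in the chamber into a bar in column $-1$. The $\dE$ tilt carries this bar to column $G$, where it bonds to the tile at $(G,H+1)$ and stops. From then on the gate is held horizontally by its top tile and from below by the blocked cell $(G,0)$. The timer and guard fill their cells from wall to wall and are supported from below. None of these move during printing, so the gate serves as the east wall of the chamber.

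By Lemma~\ref{lem:disp}, at most $53$ Skips bring any label of the lower dispenser to its landing. We first add $4h+3$ tiles labeled $f$. Each one slides to column $F$ and falls into the pit at the start of the next command, and together they fill it.

We then print the layers from the bottom up, each from column $F$ to column $-1$. We use Add pin, with $\alpha$ on the lower landing, for a pin, and Add tile for every other piece. The unfinished layer slides back and forth, and its pieces keep their order because each has a tile in the layer's lowest row. A tile from the lower dispenser arrives just after an $\dE$ tilt. At that moment column $-1$ of the unfinished layer is free, so the tile becomes its westmost piece. A tile $\beta$ arrives just after a $\dW$ tilt, so it lands on the $\alpha$ added by the same command and completes the pin. A finished layer has a full lowest row and no longer moves.

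Every unfinished layer slides on a flat, full surface, except for a shelf on top of a pin layer. During an $\dS$ tilt such a shelf is a single bar against the east or west wall, so it rests on the pin in column $F$ or in column $-1$. Newly arriving tiles land on the pin in column $-1$.

It remains to check that only intended bonds form. Labels in consecutive layers never attract, and nothing in the stack attracts the gate. In a tray, the only shape tiles that touch are pairs $t_i(x),t_i(x+1)$, which are neighbors in the finished tray. In a pin layer, a falling $\alpha$ could pass a $\beta$ only in column $0$. But column $0$ is occupied at that moment only if the layer is being completed, and then it holds sand. Finally, the $f$ tile of $T_1$ bonds to the bar in the pit when it reaches column $F$, which is its proper place.

There are $4h+2$ layers of $w+3$ pieces each. Including the pit, we add at most $J(w+4)$ pieces, and so use at most $54J(w+4)=cJ$ tiles of each dispenser. Further Skips remove the rest of the fuel.
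\end{proof}

\begin{lemma}\label{lem:gate}
For $1\le t\le H+1$, the gate stays in rows $[t+1,t+H+1]$ of the track during $\dE_t$. At the end of the pressing phase the gate, timer and guard have left the board.
\end{lemma}
\begin{proof}
The tilt $\dN_1$ sends the guard out through the vent and lifts the gate and timer by one row, so that the top timer tile is level with the drain. Each $\dE_t$ removes just the top timer tile, since the blocked cells $\{G+1\}\times[H+1,2H+2]$ hold the other timer tiles and the gate. The next $\dN$ tilt lifts the gate by one more row. After $\dE_{H+1}$ all $H+1$ timer tiles are gone. The closing tilts move the gate to rows $[H+3,2H+3]$, then into the vent, and then off the board.
\end{proof}

Thus $\dE_t$ finds rows $[1,t]$ of the chamber open to the exit and the higher rows closed.

\paragraph{The Workpiece} For $i\in[1,h]$, the \emph{workpiece} $V_i$ is the following arrangement:
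\begin{itemize}
\item the tiles of $Z_{\le i}$ in their own cells;
\item for each $x\in[1,w]$ with $(x,i)\notin Z$, the tile $t_i(x)$ in the cell $(x,i)$, called a \emph{rider};
\item the \emph{fence}, a vertical bar of $4h+3+i$ tiles labeled $f$, with its top at $(F,i)$.
\end{itemize}
The top row of $V_i$ is full: it reads $t_i(1),\dots,t_i(w),f$. We say that $V_i$ is \emph{at height $z$} if it is translated vertically so that its top row is row $z$ of the board. The bar in the pit is $V_0$ at height $0$.

\begin{lemma}\label{lem:work}
Each polyomino of $V_i$ is the fence, a component of $Z_{\le i}$, or a set of riders, and each has a tile in the top row. While the fence reaches into the pit, an $\dE$ tilt moves no tile of $V_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:labels}, touching shape tiles in $V_i$ are bonded exactly when they are adjacent in $Z$. A rider that is not sand belongs to a row of $Z$ above $i$. It is therefore not bonded to the tile beneath it, and any tile bonded to its side belongs to the same row of $Z$ and is a rider too. Every component of $Z_{\le i}$ meets row $i$, because $Z$ is connected and meets row $h$.

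The east wall of the pit holds the fence. Going west along the full top row, each tile is then held in turn, and with it every polyomino of $V_i$.
\end{proof}

\begin{figure}[t]\centering
\begin{minipage}{.8\textwidth}\small
\begin{verbatim}
  row         before              after
  5i       s s s s s s s      s s s s s s s
  5i-1     o b o b o b b      o b o b o b b
  5i-2     . a . a . a a      o a o a o a a
  5i-3     s s s s s s s      . t r t r t f
  5i-4     o t o t o t f      . # . # . # f
  5i-5     . # r # r # f
\end{verbatim}
\end{minipage}
\caption{The effect of $\dE_{5i-3}$ and $\dN_{5i-2}$ on columns $[0,F]$, for $w=5$ and $X_i=\{1,3,5\}$. Here \texttt{\#} is row $i-1$ of $Z$, \texttt{r} is a rider, \texttt{t} is a new tile, \texttt{o} is sand, and \texttt{b} over \texttt{a} is a pin.}
\label{fig:step}
\end{figure}

\begin{lemma}\label{lem:press}
The pressing phase turns the configuration of Lemma~\ref{lem:print} into one that strongly represents $Z$.
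\end{lemma}
\begin{proof}
The tilt $\dN_1$ empties column $-1$ through the chute and moves the sand of each pin layer into the upper row of that layer. Nothing else in the stack moves, since the top shelf is held by the blocked cell $(F,H+1)$ and each layer holds the one below it. From now on, every polyomino of an untouched layer meets a row that is full from column $0$ to column $F$. The layer therefore stays in place under $\dE$ for as long as the gate closes that row. It also stays in place under $\dN$.

We claim that for each $i\in[1,h]$, after $\dN_{5i-4}$, the workpiece $V_{i-1}$ is at height $5i-5$ directly beneath $T_i$, the layers from $T_i$ upward are in place, and the chamber holds nothing else. This is true for $i=1$. Assume it for $i$. The $f$ tile of $T_i$ has joined the fence, and the fence reaches into the pit throughout the following five rounds.
\begin{enumerate}
\item In $\dE_{5i-4}$ the row of $T_i$ is open to the exit. The fence holds this full row, and it holds $V_{i-1}$ by Lemma~\ref{lem:work}. Neither $\dE_{5i-4}$ nor $\dN_{5i-3}$ changes anything in the chamber.

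\item In $\dE_{5i-3}$ the shelf above $T_i$ leaves, while the fence holds $T_i$ and $V_{i-1}$. In $\dN_{5i-2}$ these two rise together by one row; see Figure~\ref{fig:step}. The pins of $P_i$ now hold the fence and the tray tiles in the columns of $X_i$. They also hold every component of $Z_{\le i-1}$, since each has a tile in row $i-1$ of $Z$, and so in a column of $X_i$. In the other columns, the filler and the rider beneath it, if any, rise one more row. They are free to do so because riders are bonded only to riders.

The fillers are now in the lower row of $P_i$. Row $5i-3$ contains $t_i(x)$ for every $x\in[1,w]$: it came from the tray if $x\in X_i$, and it is the rider $t_{i-1}(x)$ otherwise. The only new contacts between shape tiles, since $V_{i-1}$ reached the tray, are of the two kinds in Lemma~\ref{lem:labels}. So we have $V_i$ at height $5i-3$.

\item In $\dE_{5i-2}$ only the lower row of $P_i$ is open. Both rows of $P_i$ are full and the gate holds the pin in column $F$. Neither $\dE_{5i-2}$ nor $\dN_{5i-1}$ changes anything in the chamber.

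\item In $\dE_{5i-1}$ all of $P_i$ leaves, together with the fillers. In $\dN_{5i}$ the polyominoes of $V_i$ rise two rows and meet the next shelf at the same moment, since each has a tile in the top row.

\item In $\dE_{5i}$ that shelf leaves. In $\dN_{5i+1}$ the workpiece rises to height $5i$.
\end{enumerate}
For $i<h$ this is the claim for $i+1$. The fence has risen four rows for each value of $i$, so its bottom is in row $4i-4h-2\le-2$, which confirms that it stayed in the pit.

For $i=h$, the workpiece $V_h$ consists of the single polyomino $Z$, the fence, and riders that are all sand. In $\dN_{5h+1}$ the pins of $P_{h+1}$ stop $Z$ and the fence, and the riders continue into the lower row of $P_{h+1}$. As in rounds 3 to 5, $\dE_{5h+2}$ removes $P_{h+1}$ with the riders, and $\dE_H$ removes the last shelf. During $\dE_H$ the bottom of the fence is in row $0$, so up to this point the fence has kept $Z$ within columns $[1,w]$.

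Now $\dN_{H+1}$ lifts the fence, whose length is $H$, into rows $[1,H]$, and lifts the top row of $Z$ into the recess. The tilt $\dE_{H+1}$ sends the fence out through the exit. During this tilt and the three closing tilts the top row of $Z$ cannot leave the recess, so $Z$ stays on the board. By Lemma~\ref{lem:gate}, nothing else does.
\end{proof}

\begin{theorem}\label{thm:main}
For all $h,w\ge1$ there is a configuration that is strongly universal for the set $U_{h,w}$ of all connected shapes in an $h\times w$ box. It consists of single tiles with $30$ labels, its board is simple and has size $\Oh(hw)$, and it builds each shape in $\Oh(hw)$ tilts.
\end{theorem}
\begin{proof}
The initial configuration does not depend on $Z$ and has no bonds. Lemmas~\ref{lem:print} and~\ref{lem:press} build any $Z\in U_{h,w}$ in at most $2+8(cJ+1)+2(H+1)+3=\Oh(hw)$ tilts. The board has width $\Oh(w)$ and height $\Oh(h)$, and its open cells are connected.

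Every blocked cell is joined to the border of the board through blocked cells. The wall between the chute and the vent, which includes $(F,H+1)$ and $(F,H+2)$, reaches the north border. Each wall inside a dispenser is attached to the west border or to the wall in column $-2$. The part of that wall between rows $H+3$ and $Y$ reaches the west border along row $Y-1$, and the part above row $Y$ reaches the north border. All remaining walls touch the border directly. So the board is simple.
\end{proof}

\paragraph{Optimality} The usual counting argument (compare~\cite{fast,simple}) shows that neither bound can be improved.

\begin{theorem}\label{thm:opt}
For $h,w\ge2$, every strongly universal configuration for $U_{h,w}$ has size at least $hw$ and needs at least $hw/12-1$ tilts for some shape.
\end{theorem}
\begin{proof}
The board must hold the full rectangle. For the second bound, take column $1$, all odd rows, and any subset of the remaining $\lfloor h/2\rfloor(w-1)\ge hw/6$ cells. This gives at least $2^{hw/6}$ shapes, no two of them translates. There are fewer than $4^{t+1}$ tilt sequences of length at most $t$.
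\end{proof}

\paragraph{Patterned Shapes} Colors can be carried along without affecting any bond.

\begin{corollary}\label{cor:pat}
For all $h,w,k\ge1$ there is a configuration that is strongly universal for all $k$-colored shapes in an $h\times w$ box. It has $24k+6$ labels and a simple board of size $\Oh(hwk)$, and it uses $\Oh(hwk)$ tilts.
\end{corollary}
\begin{proof}
Make one copy of each shape label for each color, and let attraction ignore colors. The fuel of the lower dispenser now has period $2(24k+3)$, so take $c=2(24k+3)(w+4)$. The proofs are otherwise unchanged.
\end{proof}

\section{Impossibility with One Sticky Label}

Our riders work because some tiles of the shape can touch without bonding. In this section we prove that some such tiles are unavoidable. We first define a shape and record three facts about any attempt to build it, and then show that the attempt fails.

\subsection{Lock Preliminaries}

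\begin{figure}[t]\centering
\begin{minipage}{.55\textwidth}\footnotesize
\begin{verbatim}
 10  # # # # # # # # # # # # # # # # # # # # #
  9  # . . . . . . . . . + . . . . . . . . . #
  8  # . . . . . . . . N N N . . . . . . . . #
  7  # . . . . . . . N N . N N . . . . . . . #
  6  # . . . . . . N N . . . N N . . . . . . #
  5  # . . . . . W . N N . . . N N . . . . . #
  4  # . . . . W W W . N . E E . N N . . . . #
  3  # . . . W W . W . N . E . N N . E . . . #
  2  # . . W W . N . . N . E . . . E E E . . #
  1  # . W W . . N N N N . E E E E E . E E . #
  0  # + W . . . . . . . . . . . . . . . E + #
 -1  # . W W . W W W W W . S S S S . . E E . #
 -2  # . . W W W . . . W . S . . S . E E . . #
 -3  # . . . W . S S . W . S . E . E E . . . #
 -4  # . . . . S S . W W . S . E E E . . . . #
 -5  # . . . . . S S . . . S S . E . . . . . #
 -6  # . . . . . . S S . . . S S . . . . . . #
 -7  # . . . . . . . S S . S S . . . . . . . #
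 -8  # . . . . . . . . S S S . . . . . . . . #
 -9  # . . . . . . . . . + . . . . . . . . . #
-10  # # # # # # # # # # # # # # # # # # # # #
\end{verbatim}
\end{minipage}
\caption{The lock $L\subseteq[-10,10]^2$. Dots are not part of the shape. Letters mark the four keys, \texttt{+} the stems, and \texttt{\#} the frame.}
\label{fig:lock}
\end{figure}

\paragraph{The Lock} The \emph{lock} $L$ is the shape in Figure~\ref{fig:lock}. It is invariant under quarter turns. It consists of a square \emph{frame}, four \emph{stems} $(0,\pm9),(\pm9,0)$, and four connected \emph{keys} $K_N,K_E,K_S,K_W$. The union of the keys is the \emph{core}. No two keys are adjacent. Each key meets the rest of $L$ only where its \emph{tip}, one of $(0,\pm8),(\pm8,0)$, meets its stem.

\paragraph{Rim and Interior} The \emph{rim} consists of the four tips and the cells with $|x|+|y|=9$ and $xy\ne0$. It lies in the core. The \emph{interior} consists of the cells with $|x|+|y|\le8$ other than the tips. Every neighbor of an interior cell is in the interior or on the rim.

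\paragraph{The Setting} Let $Z$ be any shape with $Z\cap[-10,10]^2=L$. Suppose that a tilt sequence turns a configuration of single tiles into one that strongly represents $Z$. Call the tiles of the final polyomino \emph{product} tiles, and name them by their cells in $Z$. All other tiles are \emph{helpers}. Assume, for a contradiction, that
\begin{itemize}
\item[(A)] the labels of any two product tiles attract, and
\item[(B)] in the final configuration no blocked cell lies in the interior of the lock.
\end{itemize}
Time is counted in steps. Product tiles are \emph{aligned} at a given time if their relative positions are the same as in $Z$. Bonds are permanent, so a polyomino with a product tile is an aligned, connected subset of $Z$. By (A), product tiles that touch are in the same polyomino.

Let $\tau>0$ be the first time at which each key lies within a single polyomino. For a product tile $p$, let $u(p)$ be its current row minus its row in $Z$. We also write $u$ for the common value on an aligned set.

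\begin{lemma}\label{lem:order}
Let $p,q$ be product tiles in the same or neighboring columns of $Z$, with $q$ in a higher row. Suppose they are aligned at time $t$, and all steps between an earlier time $t'$ and $t$ are vertical. Then $q$ is strictly higher than $p$ at time $t'$. In particular, if their rows in $Z$ differ by one, then $u(p)\le u(q)$ at time $t'$.
\end{lemma}
\begin{proof}
Their height difference changes by at most one per step. If the claim failed, they would be in the same row at some time. They would then overlap, or touch without being aligned.
\end{proof}

\begin{lemma}\label{lem:aligned}
The core is aligned at all times $t\ge\tau$.
\end{lemma}
\begin{proof}
It is aligned at the end. Suppose it is aligned at time $t+1>\tau$. By rotational symmetry we may assume that the step from $t$ to $t+1$ is vertical. At time $t$ each key is aligned. Apply Lemma~\ref{lem:order} to the four pairs
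\[(-4,2),(-3,3);\qquad(-2,-4),(-3,-3);\qquad(3,-6),(4,-5);\qquad(6,3),(5,4).\]
This gives $u(K_N)\le u(K_W)\le u(K_S)\le u(K_E)\le u(K_N)$. So the core is aligned at time $t$.
\end{proof}

\begin{lemma}\label{lem:trap}
At a time that is separated from $\tau$ only by vertical steps, no helper tile and no blocked cell lies between two core tiles in a column.
\end{lemma}
\begin{proof}
Vertical steps preserve the order within a column, so such an object would lie in the interior at time $\tau$. From then on the rim is aligned, and the object moves at most one cell per step relative to it. It cannot cross the rim, so it is still in the interior at the end. For a helper this contradicts strong representation, and for a blocked cell it contradicts (B).
\end{proof}

\subsection{One Sticky Label Is Not Enough}

\begin{theorem}\label{thm:lock}
Let $Z$ be a shape whose intersection with some $21\times21$ square is a translate of $L$. Suppose a configuration of single tiles, on any board and with any labels, is tilted into one that strongly represents $Z$. If the labels of any two tiles of the final polyomino attract, then a blocked cell lies in the interior of that copy of $L$.
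\end{theorem}
\begin{proof}
Otherwise we are in the setting above. Let $A_N$ and $A_S$ be the parts of $K_N$ and $K_S$ with $x<0$. The only edge of $Z$ that leaves $A_N$ joins $(-1,8)$ to $(0,8)$, and the only one that leaves $A_S$ joins $(-1,-8)$ to $(0,-8)$. Consider the tilt containing the step that ends at time $\tau$.

\medskip\noindent\emph{Case 1: some earlier tilt is perpendicular to it.} Rotate so that the last such tilt is $\dE$, and let $\sigma<\tau$ be the time at which it ends. All steps from $\sigma$ to $\tau$ are vertical, so at time $\sigma$ the core tiles are in the correct relative columns and Lemmas~\ref{lem:order} and~\ref{lem:trap} apply. Everything in this case refers to time $\sigma$.

Call a product tile \emph{stopped} if the cell to its east is blocked or holds a helper. Every polyomino is held to the east, and distinct product polyominoes do not touch. So every product polyomino has a stopped tile. Lemma~\ref{lem:trap} gives the following.
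\begin{itemize}
\item[$(*)$] If a core tile $p$ is stopped, then the next column to the east does not have both a core tile strictly higher than $p$ and one strictly lower.
\end{itemize}
Let $p$ be a core tile with $x<0$, other than $(-1,\pm8)$. In $L$, the next column has a rim tile in a higher row than $p$ and another in a lower row. By Lemma~\ref{lem:order} and $(*)$, the tile $p$ is not stopped.

\emph{The west key.} No tile of $K_W$ is stopped. So every polyomino that meets $K_W$ extends beyond it, and contains its tip. Hence $K_W$ lies within one polyomino.

\emph{The north key.} A polyomino that meets $A_N$ has a stopped tile, which is $(-1,8)$ or lies outside $A_N$. Either way it contains $(-1,8)$. Hence $A_N$ lies within one polyomino $P$.

Suppose that $(0,8)\notin P$. Then $P=A_N$ and $(-1,8)$ is stopped. By Lemma~\ref{lem:order}, the tile $(0,8)$ is strictly higher than $(-1,7)\in P$. It is not level with $(-1,8)$, since they would touch, so it is strictly higher than $(-1,8)$. Since $(0,-8)$ is strictly lower, this contradicts $(*)$. So $(0,8)\in P$.

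Next we show that $u(1,8)\le u(P)$. This is clear if $(1,8)\in P$. If the stem $(0,9)$ is in $P$, then it is aligned with the core at time $\tau$, and the inequality follows from Lemma~\ref{lem:order} applied to $(1,8)$ and $(0,9)$. Otherwise $P=A_N\cup\{(0,8)\}$, and its stopped tile must be $(0,8)$. The tile $(1,-8)$ is strictly lower than $(0,8)$, so by $(*)$ the tile $(1,8)$ is not higher than $(0,8)$. This is the desired inequality.

\emph{The south key.} The same argument with north and south exchanged shows that $A_S\cup\{(0,-8)\}$ lies within one polyomino $P'$, and that $u(P')\le u(1,-8)$.

\emph{The whole core.} Apply Lemma~\ref{lem:order} to the pair $(-4,2)\in A_N$, $(-3,3)\in K_W$, to the pair $(-2,-4)\in K_W$, $(-3,-3)\in A_S$, and to consecutive tiles along the east half of the rim. We obtain
\begin{align*}
u(P)\le u(K_W)\le u(P')&\le u(1,-8)\le u(2,-7)\le\dots\le u(8,-1)\le u(8,0)\\
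&\le u(8,1)\le\dots\le u(2,7)\le u(1,8)\le u(P).
\end{align*}
All these values are therefore equal. The rest of the rim lies in $P\cup K_W\cup P'$, so the rim is aligned.

Every other core tile lies between the two rim tiles of its column, and so in the interior. By Lemma~\ref{lem:trap} the interior contains no helper or blocked cell, so no such tile is stopped. A polyomino that meets the core thus has a stopped rim tile, or extends beyond the core through a tip. In both cases it contains a rim tile. It follows that the whole core is aligned. Each key is connected, so by (A) each key lies within one polyomino at time $\sigma<\tau$. This contradicts the definition of $\tau$.

\medskip\noindent\emph{Case 2: all earlier tilts are parallel to it.} Rotate so that the very first tilt is $\dS$. During this tilt each product tile $q$ moves for some number $n(q)$ of steps and then stays still. Choose $p\in A_N\setminus\{(-1,8)\}$ with $n(p)$ least, and consider time $n(p)$.

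If $p$ is then a polyomino by itself, the cell below it is blocked or holds a helper. That cell lies between $p$ and the lower rim tile of its column, contrary to Lemma~\ref{lem:trap}.

Otherwise $p$ is bonded to a neighbor $q$ in $Z$. If $n(q)\ge n(p)$, the two have moved together from the start and were bonded initially, which is excluded. So $n(q)<n(p)$, and the choice of $p$ forces $q=(-1,8)$ and $p=(-1,7)$. But then, in its last step, $p$ moved down out of the cell occupied by the stationary tile $q$. This is impossible.
\end{proof}

\begin{corollary}\label{cor:one}
Let $h,w\ge21$. Suppose a configuration of single tiles is strongly universal for $U_{h,w}$, and in each shape it builds, the labels of any two tiles attract. (This holds if the shapes are made of one label, whatever labels the helpers have.) Then its board is not simple, and its size is at least $2^{\lfloor h/21\rfloor\lfloor w/21\rfloor}$.
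\end{corollary}
\begin{proof}
When $L$ itself is built, its frame is a cycle of open cells. By Theorem~\ref{thm:lock} this cycle surrounds a blocked cell, so the board is not simple.

Let $m=\lfloor h/21\rfloor\lfloor w/21\rfloor$. Divide a rectangle inside the box into $m$ squares of side $21$, and make each square either solid or a copy of $L$. This gives $2^m$ shapes in $U_{h,w}$. Any two of them differ in some square, which is a lock in one and solid in the other. Once built, that square contains a blocked cell in the first shape, by Theorem~\ref{thm:lock}, and none in the second. So no two of these shapes are finished with their lower left corners in the same cell, and the board has at least $2^m$ cells.
\end{proof}

\section{Future Work}

The size and the number of tilts of a strongly universal constructor are now known up to constant factors. The main remaining parameter is the number of labels on the finished shapes, which on simple boards is at least $2$ and at most $24$. Is the two-label system of~\cite{parallel,fulltilt}, in which only unlike labels attract, enough for all shapes? Our riders would bond too early in that system, and the proof of Theorem~\ref{thm:lock} does not apply to it.

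For $k$-colored shapes, counting gives a lower bound of $\Omega(hw\log k)$ tilts, while Corollary~\ref{cor:pat} uses $\Oh(hwk)$. Only the printing phase would need to be made faster, since pressing takes $\Oh(h)$ tilts. It would also be interesting to know whether a shape with $n$ tiles can be built in $\Oh(n)$ tilts when $n$ is much smaller than $hw$.

Finally, Theorem~\ref{thm:lock} shows that one sticky label does not suffice for every shape. We do not know which shapes it does suffice for when helpers are allowed, or how hard they are to recognize.

\end{document}
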